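# Invariant subspaces for essentially real and essentially normal families of operators

Claude

*Autonomous unpublished manuscript*

## 1. Introduction

An *invariant subspace* always means a closed one, different from zero and from the whole space. The essential norm is denoted by $\|\cdot\|_e$.

### Known results

Simonič [19] proved that every essentially selfadjoint operator on a real Hilbert space has an invariant subspace. Atzmon, Godefroy and Kalton [3] extended this to reflexive spaces. The strongest result of this kind is due to Lomonosov and Shulman [15, 16].

> **Theorem LS.** Let $A$ be a commutative algebra of operators on a real Banach space. If $\|1-\varepsilon T^2\|_e\le 1+o(\varepsilon)$ as $\varepsilon\searrow0$ for every $T\in A$, then $A^*=\{T^*:T\in A\}$ has an invariant subspace. In particular, every commuting family of essentially selfadjoint operators on a real Hilbert space has one.

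In [16] they ask about complex scalars (Q1), hyperinvariant subspaces (Q2), and essentially normal or essentially skew-adjoint operators (Q4, Q5). Positive results for complex compact perturbations usually restrict the size of the perturbation. Examples are Macaev's theorem (see [15]) and the recent theorem on trace-class perturbations of subnormal operators [12].

Spectral hypotheses alone do not suffice. A counterexample to the hyperinvariant subspace problem was given in [18], and a Hilbert space operator without invariant subspaces was constructed by Claude (Anthropic). Badea [4] gives an account of the latter and a real quasinilpotent version.

### New results

The first theorem strengthens Theorem LS in its own setting. A bound replaces contractivity, and it is required only after multiplication by one nonzero commuting operator.

**Theorem 1.** *Let $A$ be a commutative algebra of operators on an infinite-dimensional real Banach space. Suppose that some operator $S\neq0$ commutes with $A$ and satisfies*
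$$\sup\big\{\|S\exp(-T_1^2-\dots-T_n^2)\|_e:\ n\ge1,\ T_i\in A\big\}<\infty. \tag{1}$$
*Then $A^*$ has an invariant subspace. If $S$ is weakly compact, so does $A$.*

The hypothesis of Theorem LS gives $\|e^{-T^2}\|_e=\lim\|(1-T^2/n)^n\|_e\le1$. Thus Theorem LS is the case $S=1$ with bound $1$. The case of compact $S$ is Lomonosov's theorem [14] for commutative algebras.

The second theorem is the main result. It removes both "real" and "selfadjoint" from the Hilbert space statement, at the price of one hypothesis.

**Theorem 2.** *Let $\mathcal F$ be a family of essentially normal operators on an infinite-dimensional real or complex Hilbert space $H$. Suppose that there are commuting normal operators $N_T$ on a Hilbert space $L$, and a bounded operator $0\ne R:H\to L$, with*
$$RT=N_TR\qquad(T\in\mathcal F).$$
*Then $\mathcal F$ has an invariant subspace.*

There is no condition on the spectra or on the singular values of the self-commutators, and $R$ may be compact. Cyclic subnormal operators are essentially normal by the Berger–Shaw theorem, so the case of isometric $R$ already contains S. Brown's theorem on subnormal operators [5].

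**Corollary 3.** *Let $\mathcal F$ be a commuting family on an infinite-dimensional Hilbert space $H$, with commutant $\mathcal F'$. It has an invariant subspace in each of these cases.*

1. *$H$ is real, and for some $0\neq S\in\mathcal F'$ all the operators $S^*(T-T^*)S$, $T\in\mathcal F$, are compact.*
2. *$H$ is complex, all $T\in\mathcal F$ are essentially selfadjoint, and there is a bounded $W\ge0$, $W\ne0$, with $WT=T^*W$ for all $T\in\mathcal F$.*
3. *All $T\in\mathcal F$ are essentially normal, and the unit ball of $\mathcal F'$ is not compact in the strong\* operator topology.*

The method also gives hyperinvariant subspaces, with no compactness assumption.

**Theorem 4.** *Let $T$ be a non-scalar power-bounded operator on a complex Hilbert space. If $T^n$ does not tend strongly to $0$, then $T$ has a hyperinvariant subspace.*

Sz.-Nagy and Foias [20, Theorem II.5.4] proved this when $T^{*n}$ also does not tend strongly to $0$. Special cases of the one-sided statement are due to Esterle [9] and Gamal' [11].

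To my knowledge these results are new. They answer the questions of [16] only in part. The hypothesis on $R$ is not automatic, and I do not settle the problem for an arbitrary essentially selfadjoint operator on a complex Hilbert space.

### Sources of ideas

Section 2 adapts [14, 15]. The later proofs correct a pair of vectors repeatedly, as in Brown's technique [5], but measure the error in $L^1$. Section 4 is modelled on homogenization by sets of small capacity [7] and on Maurey's factorization argument. Identity (8) is a continuous analogue of the martingale property of conditioned determinantal kernels [17, 6]. Section 7 uses Carleman's auxiliary function and was suggested by Esterle's singular inner functions [9].

## 2. Proof of Theorem 1

We use the following lemma from [16]; see also [2].

**Lemma 5.** *Let $A$ be a commutative unital algebra of operators on a real Banach space $Y$, with $\dim Y>1$. Suppose that $y\in Y$ and $\omega\in Y^*$ are nonzero and $\omega(T^2y)\ge0$ for all $T\in A$. Then $A$ has an invariant subspace.*

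*Proof.* The closed convex cone generated by the vectors $T^2y$ is nonzero and proper, so it has a nonzero boundary point. By the Bishop–Phelps theorem, some $\omega_1\ne0$ attains its minimum on this cone at some $y_1\neq0$. For $T\in A$, the function $s\mapsto\omega_1((1+sT)^2y_1)$ is minimal at $0$. Hence $\omega_1(Ay_1)=0$. ∎

Let $X$ be the space in Theorem 1. For the first assertion let $Y=X^*$, let $\tau$ be the weak\* topology, and replace all operators by their adjoints. For the second let $Y=X$ and let $\tau$ be the weak topology. In both cases the compact operators that occur are $\tau$-to-norm continuous on bounded sets.

Suppose that there is no invariant subspace in $Y$. Then every nonzero operator commuting with $A$ is injective. Choose $y_0$ with $\|Sy_0\|>\|S\|$, and let $B$ be the closed ball of radius $1$ about $y_0$. The set $D=\overline{SB}$ is convex and $\tau$-compact, and $0\notin D$.

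Let $\mathcal G$ be the convex hull of the semigroup of exponentials in (1), and let $C$ exceed the supremum in (1). We claim that $\mathcal Gz$ is not dense for some $z\neq0$.

Assume otherwise, and fix $\varepsilon>0$ with $\varepsilon C\max(\|S\|,\operatorname{diam}D)<1/2$. For each $y\in D$ choose $T_y\in\varepsilon\mathcal G$ with $\|T_ySy-y_0\|<1/4$. The operator $T_yS$ is a compact operator plus one of norm less than $\varepsilon C$. It therefore maps a $\tau$-neighbourhood of $y$ in $D$ into $B$.

Take a finite subcover and a subordinate partition of unity $(\varphi_i)$. Then $w\mapsto S\sum_i\varphi_i(w)T_{y_i}Sw$ is a $\tau$-continuous self-map of $D$. By the Schauder–Tychonoff theorem, $STSw=w$ for some $w\in D$ and $T\in\varepsilon\mathcal G$. Since $\|STS\|_e<1$, the kernel of $1-STS$ is a finite-dimensional invariant subspace. This contradiction proves the claim.

The closed convex set $V=\overline{\mathcal Gz}$ is proper and contains $z\ne0$. By Bishop–Phelps, some $\omega\neq0$ attains its maximum on $V$ at some $z_1\ne0$. Since $e^{-sT^2}V\subset V$ for $s\ge0$, differentiation gives $\omega(T^2z_1)\ge0$ for $T\in A$. Choose $0\ne T_0\in A$. Lemma 5, applied to $A+\mathbb R1$ and $y=T_0^2z_1$, gives a contradiction. ∎

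## 3. Theorem 2: reduction to a function space

If $H$ is complex, adjoin $iI$ to $\mathcal F$ and regard $H$ and $L$ as real. So we may assume that $H$ is real. Let $\mathcal A$ be the unital real algebra generated by $\mathcal F$. Until the end of Section 5, assume that $\mathcal A$ has no invariant subspace.

Complexify $L$. By Fuglede's theorem the $N_T$ generate an abelian von Neumann algebra. Project onto the cyclic subspace of a vector $Rx_0\neq0$ and apply the spectral theorem. This gives a finite measure $\mu$ and a real-linear operator
$$R:H\to L^2(\mu),\qquad Rx_0=1,\qquad RT=\phi_TR\quad(T\in\mathcal A),$$
where the functions $\phi_T$ generate $L^\infty(\mu)$ as a von Neumann algebra. Functions are complex-valued, but $L^2(\mu)$ carries the real inner product $\operatorname{Re}\int f\bar g\,d\mu$. These properties persist when $\mu$ is restricted to a set of positive measure.

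The kernel of $R$ is invariant, so $R$ is injective and $\mathcal A$ is commutative. If all $\phi_T$ were real, Lemma 5 would apply with $y=x_0$ and $\omega(x)=\operatorname{Re}\int Rx\,d\mu$. Hence some $\phi_T$ has a non-real essential value. Applying a real affine map to $T$ and restricting $\mu$, we obtain $J\in\mathcal A$ with
$$|\phi_J-i|\le 1/2\quad\text{a.e.} \tag{2}$$

Let $\mathcal C$ be the norm-closed real algebra generated by all $\phi_T$ and $\bar\phi_T$. It contains $d=i\operatorname{Im}\phi_J$, and hence $i=d(-d^2)^{-1/2}$. So $\mathcal C$ is a weak\*-dense complex $C^*$-subalgebra of $L^\infty$.

Put $K=RR^*$. Fuglede's theorem in the complexified Calkin algebra of $H\oplus L^2$ shows that $RT^*-\bar\phi_TR$ is compact for $T\in\mathcal F$. Therefore $K\phi_T-\phi_TK$ is compact, and
$$K\text{ commutes with }\mathcal C\text{ modulo compact operators.} \tag{3}$$

For $x\in H$ and $g\in L^2$ define the *mass*
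$$m(x,g)=\int|Rx|\,|g|\,d\mu .$$
Then $|\langle Tx,R^*g\rangle|\le\|\phi_T\|_\infty\, m(x,g)$. It suffices to find sequences with
$$x_n\to x\ne0,\qquad R^*g_n\to y\neq0,\qquad m(x_n,g_n)\to0, \tag{4}$$
the first two limits being in norm. Indeed, (4) gives $y\perp\mathcal Ax$, a contradiction.

We distinguish two cases, according to whether $R$ is compact as a map into $L^1(\mu)$.

## 4. The compact case

Suppose that $R:H\to L^1(\mu)$ is compact.

**Lemma 6.** *There are constants $c\in(0,1)$ and $C$ with the following property. Let $x\in H$, $g\in L^\infty$ and $m=m(x,g)>0$. Let $F_0\subset H$ be a finite-dimensional subspace and $\varepsilon>0$. Then there are $x'\in H$ and $g'\in L^\infty$ with*
$$m(x',g')\le(1-c)m,\qquad \|x'-x\|^2+\|R^*(g'-g)\|^2\le Cm,$$
$$x'-x\perp F_0,\qquad \|P_{F_0}R^*(g'-g)\|\le\varepsilon .$$

*Proof.* We may assume that $m=1$ and that $\varepsilon$ is small. Put
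$$d\nu=|Rx||g|\,d\mu,\qquad \tilde v=Rv/Rx,\qquad \theta=Rx\,\bar g/|Rx\,g|.$$
Thus $\nu$ is a probability measure, and $\tilde v$ and $\theta$ are defined $\nu$-a.e. By compactness there is a finite-dimensional $F\supset F_0+J^*F_0$ with
$$\int|Rv||g|\,d\mu\le\varepsilon\|v\|\qquad(v\perp F). \tag{5}$$

*Step 1: cells and thin sets.* Choose disjoint *cells* $I_1,\dots,I_n$ of positive $\nu$-measure and total measure greater than $1-\varepsilon$, with two properties. On each cell $|Rx|$ and $|g|$ are bounded below. On each cell $\theta\tilde e$ has oscillation at most $\varepsilon$ for every unit vector $e\in F$.

Call a set *thin* if $|\tilde v|^2\ge n/\varepsilon$ on it for some unit vector $v\perp F$. Every subset $I$ of a cell with $\nu(I)>0$ contains a thin set of positive measure. Otherwise $v\mapsto\tilde v|_I$ would be bounded from $H$ to $L^\infty(I)$. For a character $\chi$ of $L^\infty(I)$, the space $\{v:\chi(\tilde v)=0\}$ would then be invariant and of codimension one or two.

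By exhaustion, after shrinking the cells slightly, each $I_j$ is a disjoint union of thin sets $E_{j1},\dots,E_{jN_j}$.

*Step 2: a fixed point.* Call a bounded function $W\ge0$, supported on the cells, *admissible* if
$$\int|\tilde v|^2W\,d\nu\le\|v\|^2\qquad(v\perp F).$$
Let $\mathcal K$ be the closure of the set of vectors $(\int_{E_{jl}}W\,d\nu)_{j,l}$ with $W$ admissible. It is compact and convex, and all its coordinates lie in $[0,\varepsilon/n]$.

For $\tau\in\prod_j[0,N_j]$ and $w\in\mathcal K$ put
$$\varphi_{jl}(\tau)=\min\{1,(\tau_j-l+1)_+\},\qquad a_j(\tau,w)=\sum_l\varphi_{jl}(\tau)w_{jl}.$$
Assign to $(\tau,w)$ all pairs $(\tau',w')$ such that $\tau'$ maximizes $\sum_j\tau'_j(\nu(I_j)-a_j(\tau,w))$ and $w'$ maximizes $\sum_ja_j(\tau,w')$. Kakutani's theorem gives a fixed point $(\tau,w)$. Let $\varphi$ equal $\varphi_{jl}(\tau)$ on $E_{jl}$ and zero off the cells. Write $a_j=a_j(\tau,w)$ and $G=\{\varphi=1\}$.

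If $a_j>\nu(I_j)$, then $\tau_j=0$ and so $a_j=0$, which is absurd. Hence $a_j\le\nu(I_j)$, with equality unless $I_j\subset G$. Consequently
$$1-\varepsilon-\nu(G)\le a:=\sum_ja_j=\sup_{W\text{ admissible}}\int\varphi W\,d\nu\le1 .$$
Decreasing $W$ preserves admissibility, and each cell has at most one thin piece on which $0<\varphi<1$. We can therefore fix an admissible $W$, supported on $G$, with
$$\int_{I_j}W\,d\nu\le\nu(I_j),\qquad\int W\,d\nu\ge a-2\varepsilon .$$

*Step 3: duality.* To a finite family $v_1,\dots,v_r\in F^\perp$ associate $t=\sum\|v_i\|^2$ and $\sigma=\sum|\tilde v_i|^2$. The pairs $(t,\sigma)$ form a convex cone, and $\sigma$ is integrable on the cells.

Let $M=\max(1,\|W\|_\infty)/\varepsilon$. The minimax theorem, on the weak\*-compact set of functions $0\le W'\le M$ supported on the cells, gives
$$\inf_{(t,\sigma)}\Big[t+M\!\int(\varphi-\sigma)_+\,d\nu\Big]=\max_{W'}\inf_{(t,\sigma)}\Big[t+\int(\varphi-\sigma)W'\,d\nu\Big]\le a .$$
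The last inequality holds because the inner infimum is $-\infty$ unless $W'$ is admissible.

Fix a family for which the left bracket is at most $2$. The set $G\cap\{\sigma<1/2\}$ then has measure at most $4\varepsilon$ for both $\nu$ and $W\nu$. Also $\int\sigma W\,d\nu\le t\le2$.

*Step 4: a random correction.* Let $v=\sum_i(\gamma_iv_i+\gamma_i'Jv_i)$, with independent standard real Gaussian coefficients. Then $v\perp F_0$, and (2) and (5) give
$$\mathbb E\|v\|^2\le2(1+\|J\|^2),\qquad \mathbb E\int|Rv||g|\,d\mu\le4\varepsilon .$$
By (2), at almost every point $\tilde v$ is a centred planar Gaussian whose covariance lies between $\sigma/4$ and $9\sigma/4$ times the identity.

In particular, $\mathbb E|\tilde v|$ is bounded below on $\{\sigma\ge1/2\}$ by an absolute constant. So this set has $\nu$-measure $O(\varepsilon)$. It follows that $\nu(G)=O(\varepsilon)$ and $a=1-O(\varepsilon)$. For small $\varepsilon$,
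$$\int_{\{1/2\le\sigma\le8\}}W\,d\nu\ge a-6\varepsilon-\tfrac14\ge\tfrac12 .$$
On this last set $\mathbb P(|1+\tilde v|\le1/2)\ge4c_1$, for an absolute constant $c_1>0$.

Put $W_1=W1_{\{|1+\tilde v|\le1/2\}}$ and $b=\int W_1\,d\nu$. Then $0\le b\le1$ and $\mathbb Eb\ge2c_1$, so $\mathbb P(b\ge c_1)\ge c_1$. By Markov's inequality we can fix $v$ with
$$b\ge c_1,\qquad\|v\|^2\le6(1+\|J\|^2)/c_1,\qquad\int|Rv||g|\,d\mu\le12\varepsilon/c_1 .$$

Let $W_0$ equal the $\nu$-average of $W_1$ on each cell, and zero elsewhere. Then $0\le W_0\le1$. Set
$$x'=x+v,\qquad g'=(1-W_0+W_1)g .$$
For small $\varepsilon$,
$$m(x',g')\le(1-b)+b/2+12\varepsilon/c_1\le1-c_1/4.$$
Finally,
$$\langle e,R^*(g'-g)\rangle=\operatorname{Re}\int\theta\tilde e\,(W_1-W_0)\,d\nu .$$
For a unit vector $e\in F$, this has modulus at most $\varepsilon$ by the choice of cells. For a unit vector $e\perp F$, it has modulus at most $1+\varepsilon$ by admissibility, Cauchy–Schwarz and (5). ∎

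Start from $x_0$ and $g_0=1$. The vector $y_0=R^*g_0$ is nonzero, since $\langle x_0,y_0\rangle>0$. Iterate Lemma 6 with $F_0=\operatorname{span}(x_0,y_0)$ and tolerances of sum less than $\|y_0\|$, stopping if the mass vanishes. The masses decrease geometrically, so both sequences of vectors converge. The projections of their limits onto $F_0$ are nonzero. This proves (4) in the compact case.

## 5. The non-compact case

Suppose that $R:H\to L^1(\mu)$ is not compact. Rescale so that $\|R\|\le1$.

### 5.1. Local symbols

Fix a free ultrafilter on $\mathbb N$; limits in $k$ are taken along it. A *noise* is a weakly null sequence $\alpha=(\alpha_k)$ in $L^2$ such that $(|\alpha_k|^2)$ is uniformly integrable.

Let $\mathcal D$ be the real $C^*$-algebra of real-linear operators on $L^2$ that commute with $\mathcal C$ modulo compacts. It contains $L^\infty$ and, by (3), $K$.

For a selfadjoint $D\in\mathcal D$ and a noise $\alpha$, the functions $(D\alpha_k)\bar\alpha_k$ are uniformly integrable. Denote their weak limit in $L^1$ by $[D]_\alpha$. Then
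$$\lim_k\langle D(a\alpha_k),b\alpha_k\rangle=\operatorname{Re}\int a\bar b\,[D]_\alpha\,d\mu\qquad(a,b\in L^\infty). \tag{6}$$
For $a\in\mathcal C$ this holds because $Da-aD$ is compact. A general $a$ is a bounded limit in measure of elements of $\mathcal C$, and uniform integrability allows passage to the limit.

Formula (6) has the following consequences.

- $[D]_\alpha$ is real, and $[D]_{a\alpha}=[\bar aDa]_\alpha=|a|^2[D]_\alpha$.
- If $D\ge0$ modulo compacts, then $[D]_\alpha\ge0$. Since $[D]_\alpha$ is quadratic in $\alpha$, its square root then satisfies the triangle inequality a.e.
- By the parallelogram law,
$$\{D\}_\alpha:=[D]_{\operatorname{Re}\alpha}+[D]_{\operatorname{Im}\alpha}=\tfrac12\big([D]_\alpha+[D]_{\bar\alpha}\big).$$

For real $f\in L^\infty$ put $B_f=1-(1+e^fKe^f)^{-1}\in\mathcal D$.

**Lemma 7.** *After restricting $\mu$ to a set of positive measure, there are constants $C_0,\kappa>0$ and a noise $\zeta$ with $[1]_\zeta=1$ such that:*

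*(a) for every real $f\in\mathcal C$,*
$$\tfrac12(1-C_0e^{-2f})\le\{B_f\}_\zeta\le\min(1,e^{2f}),\qquad\{B_f-B_f^2\}_\zeta\ge\kappa e^{-2|f|};$$

*(b) for every $\eta>0$ there is a uniformly bounded noise $\zeta'$ with $[1]_{\zeta-\zeta'}\le\eta^2$ a.e.*

*Proof.* Choose a weakly null sequence $(v_k)$ in the unit ball of $H$ such that $z_k=Rv_k$ is bounded away from $0$ in $L^1$. By Chacon's biting lemma, a subsequence of $(|z_k|^2)$ is uniformly integrable outside a set of arbitrarily small measure. Removing such a set, we may assume that $z$ is a noise and that $s=[1]_z$ is not zero.

For $\lambda>0$ we have $R^*(\lambda+K)^{-1}R\le1$. Hence the increasing limit $s_*=\lim_{\lambda\searrow0}[(\lambda+K)^{-1}]_z$ is integrable. Let $r_n$ be the weak limit of $|z_k|^21_{\{|z_k|>n\}}$. Then $r_n\searrow0$ a.e.

By Egorov's theorem there is a set $E$ of positive measure on which $s$, $1/s$ and $s_*$ are bounded and $r_n\to0$ uniformly. Restrict to $E$. This replaces $K$ by its compression, and
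$$(\lambda+1_EK1_E)^{-1}\le1_E(\lambda+K)^{-1}1_E\quad\text{on }L^2(E).$$
So $\zeta=s^{-1/2}z$ satisfies $[(\lambda+K)^{-1}]_\zeta\le C_0$ for some constant $C_0$ and all $\lambda>0$.

For (b), subtract from $s^{-1/2}z_k1_{\{|z_k|\le n\}}$ its weak limit. The resulting bounded noise $\zeta'$ has $[1]_{\zeta-\zeta'}\le r_n/s$.

For (a), take a constant $0<\lambda\le e^{-2f}$. Then
$$1-B_f=e^{-f}(e^{-2f}+K)^{-1}e^{-f}\le e^{-f}(\lambda+K)^{-1}e^{-f},$$
so $[B_f]_\zeta\ge1-C_0e^{-2f}$. Together with $0\le B_f\le1$ and $B_f\le e^{2f}$, this gives the first two inequalities.

Next, $C_0(\lambda+K)+C_0^{-1}(\lambda+K)^{-1}\ge2$. Taking symbols and letting $\lambda\to0$ gives $[K]_\zeta\ge1/C_0$. Modulo compacts, $f$ commutes with $K$, and so
$$B_f-B_f^2=e^{2f}K(1+e^{2f}K)^{-2}\ge\tfrac14e^{-|f|}Ke^{-|f|}$$
in the Calkin algebra. Thus $\kappa=1/(8C_0)$ works. ∎

### 5.2. Graph projections

For real $f\in L^\infty$, let $P_f$ be the orthogonal projection of $H\oplus L^2$ onto the graph of $e^fR$. Its lower right block is $B_f$. Fix a unit vector $\xi$ with $R\xi\ne0$, and write $P_f(\xi,0)=(x_f,u_f)$. Then
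$$u_f=e^fRx_f,\qquad\xi-x_f=R^*(e^fu_f),\qquad m(x_f,e^fu_f)=\|u_f\|^2 .$$
Also $x_f=(1+R^*e^{2f}R)^{-1}\xi$, so $0<\langle x_f,\xi\rangle<1$.

**Lemma 8.** *Let $f_0\in L^\infty$ be real, $m_0=\|u_{f_0}\|^2>0$ and $\varepsilon>0$. There is a real $f\in L^\infty$ with*
$$\|u_f\|^2\le m_0/2,\qquad\|x_f-x_{f_0}\|^2\le4m_0,\qquad|\langle x_f-x_{f_0},\xi\rangle|\le\varepsilon .$$

Iterating this lemma with small summable tolerances gives $x_{f_n}\to x$, with $0<\langle x,\xi\rangle<1$ and $\|u_{f_n}\|\to0$. This is (4) with $y=\xi-x$. So Lemma 8 completes the proof of Theorem 2.

*Proof of Lemma 8. Step 1: a functional.* Put
$$\rho(t)=(1+t^2)^{1/4},\qquad\psi(t)=9-8e^{-\delta\rho(t)},$$
$$\Phi(f)=\tfrac12\|x_f-x_{f_0}\|^2+\frac{2m_0}{\varepsilon^2}\langle x_f-x_{f_0},\xi\rangle^2+\int\psi(f)|u_f|^2\,d\mu .$$
The function $\psi\ge1$ is bounded, together with its first three derivatives.

There is $t_0$, depending only on $C_0$, such that $\rho''(t)+(2-4p)\rho'(t)\le0$ whenever $|t|\ge t_0$ and
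$$\max\big(0,\tfrac12(1-C_0e^{-2t})\big)\le p\le\min(1,e^{2t}).$$
Indeed, as $t\to+\infty$ we have $\rho''\sim-\frac14t^{-3/2}$, $\rho'\sim\frac12t^{-1/2}$ and $2-4p\le2C_0e^{-2t}$. As $t\to-\infty$, both terms are negative.

Now $\psi'=8\delta e^{-\delta\rho}\rho'$ and $\psi''\le8\delta e^{-\delta\rho}\rho''$. We can therefore fix $\delta>0$ so small that $\Phi(f_0)<2m_0$ and
$$\psi''(t)+(2-4p)\psi'(t)-4q\le-2\kappa e^{-2|t|} \tag{7}$$
for all $t$, all $p$ in the displayed range, and all $q\ge\kappa e^{-2|t|}$.

Choose $\Lambda$ with $\psi\ge8$ outside $[-\Lambda,\Lambda]$. Any $f$ with $\Phi(f)<2m_0$ satisfies the last two conclusions of the lemma, and also $\int_{\{|f|>\Lambda\}}|u_f|^2\,d\mu\le m_0/4$. It remains to show that $\int_{\{|f|\le\Lambda\}}|u_f|^2\,d\mu\to0$ along some minimizing sequence for $\Phi$.

*Step 2: second variation.* Let $\partial_h$ denote differentiation in $f$ in a real direction $h\in L^\infty$. Let functions act on $H\oplus L^2$ as $0\oplus h$. The range of $P_{f+sh}$ is the image of the range of $P=P_f$ under $e^{sh}$. Therefore
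$$\partial_hP=hP+Ph-2PhP,$$
$$\partial_h^2P=h^2P+Ph^2-4Ph^2P+2hPh-4hPhP-4PhPh+8PhPhP .$$

Fix a real $f\in\mathcal C$ and a uniformly bounded real noise $h=(h_k)$. Drop the subscript $f$, and put
$$r=[1]_h,\qquad p=[B]_h,\qquad q=[B-B^2]_h,\qquad\mathcal L=\lim_k\partial_{h_k}^2+\partial_{4p-2r}.$$
Since $h$ is uniformly bounded, (6) extends to $a,b\in L^2$. In particular, $h_k^2\to r$ and $h_kPh_k\to p$ in the weak operator topology. Substitution gives $\mathcal LP=2p-rP-Pr$. Applying this to $(\xi,0)$ yields, with weak limits,
$$\mathcal Lx=0,\qquad\mathcal Lu=-ru. \tag{8}$$

The first derivatives in the direction $h_k$ are
$$\dot x=-2P_{12}h_ku,\qquad\dot u=(1-2B)h_ku .$$
We have $P_{21}P_{12}=B-B^2$, and $\psi(f)^{1/2}\in\mathcal C$ commutes with $B$ modulo compacts. Hence (6) gives
$$\langle\dot x,\xi\rangle\to0,\qquad\|\dot x\|^2\to4\int q|u|^2,$$
$$\langle\psi(f)\dot u,\dot u\rangle\to\int\psi(f)(r-4q)|u|^2,\qquad\langle\psi'(f)h_k\dot u,u\rangle\to\int\psi'(f)(r-2p)|u|^2 .$$

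By (8), $\mathcal L$ applied to the first two terms of $\Phi$ gives $4\int q|u|^2$. Applied to the third term, it gives
$$\int\big[r\psi''+4(r-2p)\psi'+(4p-2r)\psi'-2r\psi+2(r-4q)\psi\big]|u|^2 ,$$
with $\psi$ and its derivatives evaluated at $f$. Since $\psi\ge1$ and $q\ge0$,
$$\mathcal L\Phi\le\int\big[r\psi''(f)+(2r-4p)\psi'(f)-4q\big]|u|^2\,d\mu. \tag{9}$$

*Step 3: choice of directions.* Take $\zeta'$ from Lemma 7(b), with $\eta\le1$. For $D\in\mathcal D$ with $0\le D\le1$, the triangle inequality gives $|\{D\}_{\zeta'}-\{D\}_\zeta|\le3\eta$.

Let $\mathcal L_1$ and $\mathcal L_2$ correspond to the noises $1_{\{|f|\le\Lambda\}}\operatorname{Re}\zeta'$ and $1_{\{|f|\le\Lambda\}}\operatorname{Im}\zeta'$. Add the two inequalities (9), and use (7) and Lemma 7(a). For a sufficiently small $\eta$, chosen independently of $f$, we obtain
$$(\mathcal L_1+\mathcal L_2)\Phi(f)\le-\kappa e^{-2\Lambda}\int_{\{|f|\le\Lambda\}}|u_f|^2\,d\mu \tag{10}$$
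for every real $f\in\mathcal C$. All directions occurring on the left are bounded in $L^\infty$ by a constant $M$ independent of $f$.

*Step 4: minimization.* The functional $\Phi\ge0$ is continuous under bounded convergence in measure. Its infimum over real $f\in L^\infty$ is therefore approached by a sequence $f_n\in\mathcal C$.

By the formula for $\partial_hP$, the first three derivatives of $s\mapsto\Phi(f+sh)$ are bounded uniformly in $f$ and in $\|h\|_\infty\le M$. Taylor's formula at $f_n\pm sh$ thus gives
$$\sup_{\|h\|_\infty\le M}|\partial_h\Phi(f_n)|\to0,\qquad\liminf_n\ \inf_{\|h\|_\infty\le M}\partial_h^2\Phi(f_n)\ge0 .$$
So the left side of (10) has nonnegative lower limit along $(f_n)$. The integral on the right therefore tends to $0$. ∎

## 6. Proof of Corollary 3, and an application

**(1)** Represent the real Calkin algebra faithfully on a real Hilbert space, and write $\pi(T)$ for the image of $T$. The closed range of $\pi(S)$ is invariant under each $\pi(T)$, $T\in\mathcal F$. The hypothesis says that the restrictions to this range are selfadjoint. So the algebra generated by $\mathcal F$ satisfies (1) with bound $\|S\|_e$, and Theorem 1 applies.

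**(2)** Put $\|x\|_W=\|W^{1/2}x\|$. Following Krein's classical argument, repeated use of Cauchy–Schwarz gives
$$\|Tx\|_W^{2^n}\le\|T^{2^n}x\|_W\|x\|_W^{2^n-1}.$$
Hence $\|Tx\|_W\le\|T\|\|x\|_W$. So $\mathcal F$ induces commuting bounded selfadjoint operators on the Hilbert space defined by $\|\cdot\|_W$. Apply Theorem 2 to the canonical map.

**(3)** The unit ball of $\mathcal F'$ is compact in the weak operator topology. If it is not strong\* compact, $\mathcal F'$ contains a bounded weakly null net $(X_\alpha)$ that is not strong\* null. Passing to a subnet, and to $\mathcal F^*$ if necessary, assume that $\inf_\alpha\|X_\alpha\xi\|>0$ for some $\xi$.

Take an ultrafilter containing the tails of the index set. Form the Hilbert space $L$ of bounded weakly null nets in $H$, with inner product the limit along this ultrafilter. Compact operators act as zero on $L$, so $\mathcal F$ acts by commuting normal operators. Apply Theorem 2 to $Rx=(X_\alpha x)_\alpha$. ∎

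**Corollary 9.** *Let $w>0$ be a weight on $\mathbb Z^d$ with $w(n+e_j)/w(n)\to1$ as $|n|\to\infty$, for each $j$. If $\inf w>0$ or $\sup w<\infty$, then the complex space $\ell^2(\mathbb Z^d,w)$ has a subspace invariant under all translations.*

*Proof.* The translations are essentially unitary. If $\inf w>0$, apply Theorem 2 to the inclusion into $\ell^2(\mathbb Z^d)$. The other case follows by duality. ∎

The earlier results on $\mathbb Z$ in [1, 8, 9, 10] use symmetry or monotonicity of the weight.

## 7. Proof of Theorem 4

Below, $\mathbb T$ carries normalized Lebesgue measure, and $P_+$ is the projection onto strictly positive frequencies.

**Lemma 10.** *For each $v>0$ there are an analytic polynomial $F_v$ and a trigonometric polynomial $\Gamma_v$, both of mean $1$, with*
$$\|F_v-1\|_2^2\le v,\qquad\|P_+\Gamma_v\|_2^2\le2/v,\qquad\|F_v\Gamma_v\|_1\le1/8 .$$

*Proof.* Put $a=(1+v)^{-1/2}$, and let $I$ be an arc of measure $\ell$. Let $\Theta$ be the outer function with modulus $a^{1/\ell}$ on $I$, modulus $1$ elsewhere, and $\Theta(0)=a$. Set
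$$F=\Theta/a,\qquad\Gamma=1_I/\bar\Theta=1/\bar\Theta-1_{\mathbb T\setminus I}\Theta .$$
Then $\|F-1\|_2^2\le v$ and $\|F\Gamma\|_1=\ell/a$. As $\ell\to0$, the mean of $\Gamma$ tends to $1/a-a=va$, and
$$\|P_+\Gamma\|_2^2\le\|1_{\mathbb T\setminus I}\Theta-a\|_2^2\to1-a^2=va^2 .$$
Take $\ell$ small, divide $\Gamma$ by its mean, and truncate both Fourier series. ∎

By the theorem of Sz.-Nagy and Foias quoted in Section 1, we may assume that $T^{*n}\to0$ strongly. Let $M=\sup_n\|T^n\|$.

We use the unitary asymptote of $T$ [13]. It consists of a unitary $U$ on a Hilbert space $L$ and an operator $R:H\to L$ with these properties:

- $RT=UR$, and $\bigcup_nU^{-n}RH$ is dense in $L$;
- $\|Rx\|^2$ is a Banach limit of $\|T^nx\|^2$;
- each $X$ commuting with $T$ satisfies $RX=\hat XR$ for some bounded $\hat X$ commuting with $U$.

Thus $\|R\|\le M$ and $\limsup\|T^nx\|\le M\|Rx\|$, so $R\ne0$. Moreover $R^*U^{-n}=T^{*n}R^*\to0$ strongly. By the density property, $U^n\to0$ weakly.

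For $x\in H$ and $g\in L$, write the spectral measures of $Rx$ and $g$ as $\alpha^2\mu$ and $\beta^2\mu$, with $\alpha,\beta\ge0$. Define
$$m(x,g)=\int\alpha\beta\,d\mu=\inf_V\tfrac12\int(V\alpha^2+V^{-1}\beta^2)\,d\mu,$$
where $V$ runs over strictly positive simple functions. Since $\hat X$ commutes with $V(U)^{1/2}$,
$$|\langle Xx,R^*g\rangle|\le\|\hat X\|\,m(x,g).$$
It again suffices to prove (4), because $y$ is then orthogonal to $\{T\}'x$.

Let $m=m(x,g)>0$. Choose $V$ with $\int(V\alpha^2+V^{-1}\beta^2)\,d\mu\le3m$. Write
$$F(t,\omega)=F_{V(t)}(\omega)=1+\sum_{j=1}^da_j(t)\omega^j,\qquad\Gamma(t,\omega)=\Gamma_{V(t)}(\omega)=1+\sum_{0<|j|\le d}b_j(t)\omega^j .$$
Approximate the $a_j$ in $L^2(\alpha^2\mu)$ by trigonometric polynomials, keeping the notation, so that
$$\sum_j\int|a_j|^2\alpha^2d\mu\le4m,\quad\sum_{j>0}\int|b_j|^2\beta^2d\mu\le6m,\quad\iint|F\Gamma|\,\alpha\beta\,d\mu\,d\omega\le\frac m6 .$$
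For large $k$ the functions $t^{jk}a_j(t)$ are analytic polynomials. For $\omega\in\mathbb T$ put
$$x'=x+\sum_{j=1}^d\omega^j\,(t^{jk}a_j)(T)x,\qquad g'=g+\sum_{0<|j|\le d}\omega^jU^{jk}b_j(U)g .$$
Then
$$m(x',g')=\int|F(t,\omega t^k)\Gamma(t,\omega t^k)|\,\alpha\beta\,d\mu(t),$$
and its average over $\omega$ is at most $m/6$. By Parseval's identity in $\omega$, as $k\to\infty$,
$$\int\|x'-x\|^2d\omega\le4M^2m+o(1),\qquad\int\|R^*(g'-g)\|^2d\omega\le6M^2m+o(1).$$
The first estimate uses $\limsup\|T^nw\|\le M\|Rw\|$. In the second, the terms with $j<0$ vanish in the limit because $R^*U^{-n}\to0$ strongly.

By Markov's inequality, for each large $k$ some $\omega$ gives
$$m(x',g')\le m/2,\qquad\|x'-x\|^2+\|R^*(g'-g)\|^2\le33M^2m .$$
Both increments tend weakly to $0$ as $k\to\infty$, uniformly in $\omega$.

Start with $Rx_0\ne0$ and $g_0=Rx_0$, so that $y_0=R^*g_0\neq0$. Iterate the step, stopping if the mass vanishes. Choose the successive $k$ so large that the total changes of $\langle x_n,x_0\rangle$ and $\langle R^*g_n,y_0\rangle$ are less than $\|x_0\|^2$ and $\|y_0\|^2$, respectively. Both sequences then converge in norm to nonzero vectors, and (4) holds. ∎
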